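# Seeing through the cutoff with gravitational wave delays: Constraints on the low-frequency speed of gravity from causality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binary pulsars constrain the speed $c_T$ of low-frequency gravitational waves (GWs) at the level of $10^{-2}$ to $10^{-4}$. The much tighter limit from GW170817 refers to frequencies that may exceed the cutoff $\Lambda=2\pi f_\Lambda$ of the effective theory of dark energy. We show that a causal and stable completion cannot remove an anomalous speed without leaving a delay at higher frequencies, and we find the optimal lower bound on that delay. GW170817 then gives $|1-c_T|\lesssim 1.1\times10^{-14}+1.4\times10^{-10}\,({\rm Hz}/f_\Lambda)^2$, which is $10^{-13}$ at the nominal cutoff, whatever the shape of the transition. For a single propagating branch with a transition below the LIGO band, graviton mass limits reduce the second term by up to seven orders of magnitude.

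---

**Introduction -** Many models of cosmic acceleration predict a GW speed $c_T\neq1$ (we set $\hbar=c=1$). They are effective field theories (EFTs), valid below a cutoff $\Lambda$. How large can the anomaly be at the frequencies where they apply? Beltrán Jiménez, Piazza and Velten [1] argued that it survives Vainshtein screening, and limited it to $10^{-2}$ with the Hulse–Taylor pulsar. Their observable is $G_{\rm gw}/(G_Nc_T)$, where $G_{\rm gw}$ is the coupling of GWs to matter. The Double Pulsar now tests the quadrupole formula, and hence this combination, to $1.3\times10^{-4}$ [2]. Limits near $10^{-15}$ follow from the absence of gravitational Cherenkov radiation [3] and from the joint detection of GW170817 and GRB 170817A [4].

The objection to these last two limits is that they refer to high frequencies. It was raised against the first in [1], and against the second by de Rham and Melville [5]. The cutoff is at most about $(M_PH_0^2)^{1/3}\simeq260\ {\rm s}^{-1}$, that is $f_\Lambda\simeq40$ Hz, and above it the speed may return to 1. In the examples of [5] it does so as $1/f^2$. Harry and Noller [6] noted that LIGO severely constrains such a tail, but argued that the transition could be arbitrarily fast and so escape detection. Frequency-dependent speeds, including abrupt transitions, have since been studied as targets for LISA and multiband observations [6,7].

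In this letter we show that the $1/f^2$ tail is unavoidable, and that its coefficient is bounded below in terms of $1-c_T$ and $\Lambda$. This turns GW170817 into a limit on the low-frequency speed itself.

We use the known analyticity of causal propagators in the spatial momentum [8]. Causality has been used to bound the Taylor coefficients of dispersion relations inside their disc of convergence [9–11]. Here we need a bound far outside that disc, where the low-frequency branch may no longer exist. A second argument, restricted to one branch, follows the spirit of the classical inequalities for transparent media [12].

**Wave propagation, revisited -** We work on a flat FRW background with conformal time $\eta$ and unit scale factor today. As in [1], matter of all energies is minimally coupled to the metric. As in [4], we neglect inhomogeneities along the line of sight. In the EFT, tensor modes obey

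$$
\gamma''+2\Gamma(\eta)\,\gamma'+c_T^2(\eta)\,k^2\gamma=0, \tag{1}
$$

with $\Gamma$ of the order of the Hubble rate. Over a conformal time $L$ they cover a distance $L_T$ and fall behind light by $\tau$, where

$$
L_T=\int c_T\,d\eta,\qquad \tau=L-L_T . \tag{2}
$$

Our limits apply to the time average $L_T/L$, which we also call $c_T$.

Now consider the complete theory. The planar source $T_{23}\propto\delta(\eta-\eta_e)\,\delta(x)$, with $x\equiv x^1$, is conserved. Let $G(k)$ be the Fourier transform in $x$ of the wave $\gamma_{23}$ that it produces at time $\eta_e+L$. This is the linear response of the whole gravitational and dark energy sector, heavy fields included. Ordinary matter is treated as a probe, and loops of light fields are neglected. We set $F(k)=kG(k)$, normalized so that $F=\sin kL$ in General Relativity (GR) on sub-horizon scales.

We make three assumptions, in which $K\geq1$ is a constant.

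1. *Causality.* The response vanishes outside the light cone, $|x|>L$.
2. *Stability.* $|F(k)|\le K$ for real $k$.
3. *Validity of the EFT.* $|F(iy)|\le K\,e^{yL_T}$ for $0\le y\le\Lambda$.

Only $\ln K$ will matter, and we allow $K$ to be as large as $10^{23}$. The number of branches, their absorption and their couplings are otherwise unrestricted.

The third assumption is our definition of the cutoff. Since $G(iy)=\int dx\,e^{yx}\gamma_{23}$, it says that the response is confined to the EFT horizon $L_T$ when probed with resolution $1/\Lambda$. In particular, there is no faster tensor mode below $\Lambda$. Three checks show that it has the intended meaning.

First, it holds for Eq. (1) at all $y$. For $k=iy$, the quantity $E=\gamma'^2+c_T^2y^2\gamma^2$ satisfies

$$
E'\le\left(2c_Ty+4|\Gamma|+2|c_T'/c_T|\right)E .
$$

Integrating from $\gamma=0$, $\gamma'=1$ and using $y|\gamma|\le\sqrt E/c_T$ gives assumption 3 with $K=O(1)$.

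Second, causal higher-derivative terms cannot spoil it. Let $\omega(k)$ be a non-dissipative odd branch, analytic and causal for $|k|<R$, and put $z=k/R$. Then $k\mp\omega(k)$ are typically real functions, and have the representation [10]

$$
k\mp\omega(k)=(1\mp c_T)\,k\int_0^1\frac{(1+z^2)\,d\mu(v)}{(1+z^2)^2-4z^2v^2},
$$

with $\mu$ a probability measure. At $z=ir$ the integral is at least $(1-r^2)/(1+r^2)^2$, which is at least $0.72$ for $r\le1/3$. With $\Lambda=R/3$, such a branch therefore obeys assumption 3 with $\tau$ replaced by $0.72\,\tau$. This weakens our limits by a factor 1.4 at most.

Third, take a massless mode that mixes with a field of mass $M$, as in the toy completions of [5,10]:

$$
(k^2-\omega^2)(k^2-\omega^2+M^2)=\beta^2\omega^2,\qquad c_T^{-2}=1+\beta^2/M^2 . \tag{3}
$$

At $k=iy$ with $0<y<M$, the quantity $W=-\omega^2$ solves $P(W)\equiv(W-y^2)(W-y^2+M^2)+\beta^2W=0$. Here $P(0)<0$ and $P(c_T^2y^2)=(1-c_T^2)^2y^4\ge0$. One mode thus oscillates, and the other grows no faster than $e^{c_TyL}$. Their weights in $G$ are positive and sum to one, so assumption 3 holds with $\Lambda=M$ and $K=\max(1,ML)$.

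We now derive the consequence of the three assumptions, starting with the subluminal case $\tau\geq0$. By the first assumption and the Paley–Wiener theorem, $F$ is entire and of exponential type at most $L$. Such a function, if bounded by $K$ on the real axis, obeys $|F(k)|\le Ke^{L|{\rm Im}\,k|}$ everywhere [13]. Therefore

$$
S(k)\equiv e^{ikL}F(k)
$$

satisfies $|S|\le K$ in the upper half-plane. By the third assumption it also satisfies $|S(iy)|\le Ke^{-\tau y}$ on the segment $I=[0,i\Lambda]$.

On the upper half-plane with $I$ removed, define the analytic functions

$$
\kappa=k\sqrt{1+\Lambda^2/k^2},\qquad \zeta=\frac{k+\kappa}{\Lambda}, \tag{4}
$$

using the principal square root. We have $(\kappa+k)(\kappa-k)=\Lambda^2$ and ${\rm Re}(\kappa\bar k)\ge0$. It follows that

$$
|\zeta|\ge1,\qquad k-\kappa=-\frac{\Lambda}{\zeta},\qquad k=\frac\Lambda2\left(\zeta-\frac1\zeta\right).
$$

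The function $U=S\,e^{-i\tau(k-\kappa)}$ is thus analytic and bounded in the slit half-plane. On the real axis $\kappa$ is real, so $|U|=|S|\le K$. On either side of $I$, $\kappa=\pm\sqrt{\Lambda^2-y^2}$ is again real, so $|U|=|S|\,e^{\tau y}\le K$. The Phragmén–Lindelöf principle gives $|U|\le K$ throughout, that is, $|S|\le Ke^{-\tau\,{\rm Im}(k-\kappa)}$.

The relations above also give

$$
{\rm Im}(k-\kappa)=\frac{2\,{\rm Im}\,k}{1+|\zeta|^2},\qquad |\zeta|\le u+\sqrt{1+u^2},\qquad u=\frac{|k|}{\Lambda}.
$$

We conclude that, in the whole upper half-plane,

$$
|S(k)|\le K\exp\left[-\tau\,g(|k|/\Lambda)\,{\rm Im}\,k\right],\qquad g(u)=1-\frac{u}{\sqrt{1+u^2}} . \tag{5}
$$

The function $g$ decreases from $g(0)=1$ and behaves as $1/(2u^2)$ at large $u$.

**Multi-messenger constraints -** To turn Eq. (5) into a statement about arrival times, consider a packet with Gaussian spectrum $w(k)=e^{-(k-k_0)^2/2\sigma^2}/(\sqrt{2\pi}\,\sigma)$, with $k_0>0$. Its amplitude at a distance $t$ behind the light front is

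$$
A(t)=\int dk\,w(k)\,F(k)\,e^{ik(L-t)}=\int dk\,w(k)\,S(k)\,e^{-ikt}. \tag{6}
$$

In GR, $|A(0)|\simeq1/2$.

Move the contour to $k=q+i\sigma$ with $q$ real. There $|w(k)|=e^{1/2}w(q)$ and $|e^{-ikt}|=e^{\sigma t}$. Fix $b>0$ and let $k_1=k_0+(b+1)\sigma$. For $|q|\le k_0+b\sigma$ we have $|k|\le k_1$, and we use Eq. (5). The remaining values of $q$ carry Gaussian weight at most $e^{-b^2/2}$, and for them we use $|S|\le K$. This gives

$$
|A(t)|\le K\,e^{1/2+\sigma t}\left[e^{-\sigma\tau g(k_1/\Lambda)}+e^{-b^2/2}\right]. \tag{7}
$$

Suppose that the packet is observed with $|A(t)|\ge A_0$ at some lag $t\le t_0$. Take any $\ell\geq\ln(2K/A_0)$ and choose $b^2=1+2\sigma t_0+2\ell$. The second term in Eq. (7) then contributes at most $A_0/2$, so the first must contribute at least $A_0/2$. Hence

$$
\tau\,g(k_1/\Lambda)\ \le\ t_0+\frac{\ell+1/2}{\sigma}. \tag{8}
$$

In a stationary medium this has a simple limit. Follow an undamped branch of group velocity $v_g$, so that $t_0=(1-v_g)L$. Let $L\to\infty$ with $\sigma\propto L^{-2/3}$ and $\ell=O(\ln L)$. The packet does not spread, $k_1\to k_0$, and $\ell/(\sigma L)\to0$. We obtain

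$$
1-v_g(k)\ \ge\ (1-c_T)\left(1-\frac{k}{\sqrt{k^2+\Lambda^2}}\right). \tag{9}
$$

Under our assumptions, no subluminal speed can return to 1 faster than $1/k^2$. This excludes the steeper templates of [6,7].

The function $g$ is optimal. The entire function $F=\sin(kL_T)\cos(\tau\kappa)$ satisfies all three assumptions with $K=1$. Its $S$ contains the term $(i/4)\,e^{i\tau(k-\kappa)}$, which describes a wave of order-one amplitude with lag exactly $\tau g(k/\Lambda)$.

We apply Eq. (8) to the part of GW170817 near 80 Hz, identifying wavenumber with angular frequency as usual. The inputs are as follows.

- *Lag.* This part of the signal arrived about 4 s before the merger signal, which preceded the gamma rays by 1.7 s [4]. It was emitted at most 7 s before the merger, provided the chirp mass exceeds that of two solar-mass stars. Following [4], we assume that the gamma rays left within 10 s after the merger. The lag is then below 12 s, and we take $t_0=15$ s.
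- *Amplitude.* The distance inferred from the GW amplitude agrees with that of the host galaxy [4,14]. We ask only for 2% of the GR amplitude, $A_0=10^{-2}$. With $K\le10^{23}$ we may take $\ell=60$.
- *Distance.* The electromagnetic distance of the host is about 41 Mpc [14]. We use $L\ge35\ {\rm Mpc}=3.6\times10^{15}$ s.

With $k_0=2\pi\times80$ Hz and $\sigma=2\pi\times1$ Hz, we find $b<17.6$ and $k_1<2\pi\times100$ Hz. The right-hand side of Eq. (8) is below 24.7 s. Since $1/g(u)=1+u^2+u\sqrt{1+u^2}\le3/2+2u^2$, our main result is

$$
\boxed{\ |1-c_T|\ \lesssim\ 1.1\times10^{-14}+1.4\times10^{-10}\left(\frac{\rm Hz}{f_\Lambda}\right)^2\ } \tag{10}
$$

The superluminal half of Eq. (10) is the known statement that causality forbids a resolvable time advance [8,15]. For $c_T>1$, validity of the EFT means that its growing solution is present, $|F(i\Lambda)|\ge K^{-1}e^{\Lambda L_T}$, and this replaces assumption 3. Comparison with $|F(i\Lambda)|\le Ke^{\Lambda L}$ gives

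$$
c_T-1\le\frac{2\ln K}{\Lambda L}<5\times10^{-15}\,\frac{\rm Hz}{f_\Lambda},
$$

which is smaller than the right-hand side of Eq. (10) for every $f_\Lambda$.

**Dispersion and graviton mass -** One may doubt that the light cone of matter limits every signal in the completion. That assumption can be dropped if GWs propagate on a single branch, as the template analyses [6,7] assume.

Let the waves be $e^{ik(\omega)x-i\omega t}$, and replace assumptions 1–3 by the following. The medium responds only after it is perturbed and does not amplify, so $k(\omega)$ is analytic with ${\rm Im}\,k\ge0$ in the upper half-plane. It obeys the reality condition $k(-\bar\omega)=-\overline{k(\omega)}$. For $|\omega|<\Lambda$ it is analytic and real on the real axis, with $k\simeq\omega/c_T$ at small $\omega$.

The Herglotz representation [16] of such a function is

$$
k(\omega)=n_\infty\,\omega+\int_\Lambda^\infty d\rho(s)\,\frac{s^2\omega}{s^2-\omega^2},\qquad \frac1{c_T}=n_\infty+\int d\rho, \tag{11}
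$$

with $\rho$ a finite positive measure. The front velocity $1/n_\infty$ is arbitrary. In the eikonal approximation, averaging along the path preserves this form. For GW170817, redshift changes $\Lambda$ by only 1%.

Let $\omega$ lie in a band free of absorption, and put $\xi=s^2/\omega^2$. Differentiating Eq. (11) gives

$$
\frac1{c_T}-k'(\omega)=\int d\rho\,\frac{1-3\xi}{(1-\xi)^2},\qquad
\omega^2k'''(\omega)=\int d\rho\,\frac{6\xi\,(\xi^2+6\xi+1)}{(1-\xi)^4}. \tag{12}
$$

The second integrand is positive, so resonances above and below the band cannot cancel in $k'''$. The ratio of the first integrand to the second is

$$
\left(\frac1{6\xi}-\frac12\right)\frac{(1-\xi)^2}{\xi^2+6\xi+1}.
$$

The last factor lies between 0 and 1, and $\xi\ge\Lambda^2/\omega^2$. Therefore

$$
-\frac12\,\omega^2k'''(\omega)\ \le\ \frac1{c_T}-k'(\omega)\ \le\ \frac{\omega^4k'''(\omega)}{6\Lambda^2}. \tag{13}
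$$

Both constants are optimal. They are approached by a single resonance at $s\gg\omega$ and at $s=\Lambda\ll\omega$, respectively. A strict gap is not essential either. The first integrand in Eq. (12) never exceeds 1, so any weight of $\rho$ below $\Lambda$ simply adds to the upper bound.

Equation (13) involves only arrival times, because the lag over a distance $D$ is $D(k'-1)$. Moreover, Eq. (11) gives $k^{(5)}\ge0$ in the band. Thus $k'''$ is convex there, and

$$
\Delta^2\,k'''(\omega)\le k'(\omega+\Delta)+k'(\omega-\Delta)-2k'(\omega).
$$

With the emission times used above, the lag of GW170817 is below 15 s in magnitude from 80 to 240 Hz. Assume that this band is transparent, and take $\omega=2\Delta=2\pi\times160$ Hz. Then $|k'-1|<4.2\times10^{-15}$ and $\omega^2k'''<6.7\times10^{-14}$, so that

$$
-4\times10^{-14}\ \lesssim\ \frac1{c_T}-1\ \lesssim\ 5\times10^{-15}+3\times10^{-10}\left(\frac{\rm Hz}{f_\Lambda}\right)^2. \tag{14}
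$$

This is comparable to Eq. (10), although it uses no light cone. Its superluminal side does not depend on the cutoff.

The limit improves greatly when the transition is completed well below the LIGO band. If $\rho$ is supported at $s\le s_{\max}\ll\omega$, Eq. (11) becomes

$$
k=n_\infty\omega-\frac{m^2}{2\omega}\left[1+O\!\left(\frac{s_{\max}^2}{\omega^2}\right)\right],\qquad
m^2=2\int s^2d\rho\ \ge\ 2\Lambda^2\left(\frac1{c_T}-n_\infty\right). \tag{15}
$$

Whatever its shape, the transition then looks in the band like a graviton mass, and the published dispersion limits on $m$ apply. Yukawa limits do not apply, since the mode is massless at low frequency. The measured speed gives $-7\times10^{-16}\le n_\infty-1\le3\times10^{-15}$ [4], and so

$$
-7\times10^{-16}\ \lesssim\ \frac1{c_T}-1\ \lesssim\ 3\times10^{-15}+C\left(\frac{\rm Hz}{f_\Lambda}\right)^2,\qquad C=\frac12\left(\frac{m}{2\pi\,{\rm Hz}}\right)^2. \tag{16}
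$$

GW170817 itself gives $m\le9.5\times10^{-22}$ eV [17], or $C\le2.7\times10^{-14}$, along the same line of sight. The GWTC-4.0 catalog gives $m\le1.92\times10^{-23}$ eV [18], or $C\le1.1\times10^{-17}$, provided $m$ varies little over the redshifts of its sources. Both mass limits are at 90% credibility.

**Cosmological EFT operators -** In the EFT of dark energy [19], with the notation of [1], the tensor speed is set by the operator $\epsilon_4(\delta K^{ij}\delta K_{ij}-\delta K^2)$ through $c_T^{-2}=1+\epsilon_4$. Our limits therefore apply directly to $|\epsilon_4|\simeq2|1-c_T|$. At the nominal cutoff, Eq. (10) gives $|\epsilon_4|\lesssim2\times10^{-13}$. The usual restrictions on Horndeski and beyond Horndeski Lagrangians [20] then follow at this accuracy, without using the EFT at LIGO frequencies.

We have not had to choose a branch of the Vainshtein solution, neglect scalar radiation, or relate $G_{\rm gw}$ to $G_N$. If the local speed equals the cosmological one, as argued in [1], two degeneracies of that analysis are removed. Pulsar timing becomes a measurement of $G_{\rm gw}/G_N$ alone. On the linear branch, where $\gamma_{\rm PPN}=(1+\alpha_H)/c_T^2$, the Cassini measurement [21] fixes the beyond Horndeski parameter by itself, $\alpha_H=(2.1\pm2.3)\times10^{-5}$, as long as Eq. (10) is well below $10^{-5}$.

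**Observational constraints and discussion -** Table I collects the limits. The general bound (10) improves on the Hulse–Taylor result by eleven orders of magnitude at the nominal cutoff, and on the Double Pulsar by nine. It remains stronger than the Double Pulsar down to $f_\Lambda\simeq1$ mHz. For comparison, the inverse orbital separation of that system corresponds to $f_\Lambda\simeq0.05$ Hz, where Eq. (10) gives $6\times10^{-8}$. The cutoff relevant here is the one on the cosmological background, which may differ from its value in a screened region.

| $f_\Lambda$ | General, Eq. (10) | Eq. (16), GW170817 | Eq. (16), catalog |
|---|---|---|---|
| 40 Hz | $1\times10^{-13}$ | not applicable | not applicable |
| 1 Hz | $1.4\times10^{-10}$ | $3\times10^{-14}$ | $3\times10^{-15}$ |
| $10^{-2}$ Hz | $1.4\times10^{-6}$ | $2.7\times10^{-10}$ | $1.1\times10^{-13}$ |
| $10^{-4}$ Hz | $1.4\times10^{-2}$ | $2.7\times10^{-6}$ | $1.1\times10^{-9}$ |

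*Table I. Upper limits on $|1-c_T|$ below the cutoff. The last two columns assume a single branch and a transition completed well below the LIGO band.*

The inequalities (5), (8) and (13) follow exactly from their stated assumptions. The numerical limits also use published measurements and the emission-time assumption of [4]; we have not reanalyzed strain data. They concern the average speed at $z\lesssim0.01$ and do not constrain earlier epochs.

Our arguments do not cover a completion that amplifies waves beyond the limits assumed above, one with a second and faster tensor mode below the cutoff, or one in which the coupling of matter changes with energy. They also leave open the case in which signals outrun light and the single-branch description fails as well. Apart from these cases, a cutoff below the LIGO band weakens the GW170817 limit only by a factor of order $(100\ {\rm Hz}/f_\Lambda)^2$.
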